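\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\D}{\nabla}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[The eigenvalue problem for prescribed curvature equations]{A direct solution of the eigenvalue problem for prescribed curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{curvature equation, eigenvalue problem, maximum principle}

\begin{document}

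\begin{abstract}
We give a short proof of Lee's theorem that the dilation invariant prescribed $\sigma_k$-curvature equation has exactly one eigenvalue, and that its star-shaped, $k$-convex solution is strictly convex and unique up to dilation. The a priori bounds up to second order all follow from a single estimate, for the ratio of the sum of the principal radii to the support function. This replaces the volume estimates, the Bernstein-type gradient estimate and the approximation by $L_p$ problems used in earlier proofs. As in the work of Mei, Wang, and Weng, the data need not be even.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$, $1\le k\le n$, and a smooth function $\psi>0$ on $\bS^n$. We look for a number $\lambda$ and a closed, connected hypersurface $\Sigma\subset\R^{n+1}$ such that
\begin{align}\label{eq:main}
\inn{X}{\nu}^{k}\,\sigma_k(\kappa)=\lambda\,\psi(\nu)\quad\text{on }\Sigma.
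\end{align}
Here $X$ is the position vector, $\nu$ is the outward unit normal, and $\sigma_k(\kappa)$ is the $k$th elementary symmetric polynomial of the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$.

Problem \eqref{eq:main} is the case $p=k+1$ of the $L_p$ curvature equation
\begin{align}\label{eq:Lp}
\inn{X}{\nu}^{p-1}\sigma_k(\kappa)=\lambda\,\psi(\nu),
\end{align}
which for $p\ne1$ describes self-similar solutions of anisotropic curvature flows. This is the one exponent for which $\lambda$ cannot be changed by a dilation, so that $\lambda$ is an unknown. For $k=n$, \eqref{eq:Lp} is Lutwak's $L_p$ Minkowski problem \cite{Lut93}, whose eigenvalue case is solved in Chou--Wang \cite{CW06}. For $k<n$, strictly convex solutions were found by Guan--Guan \cite{GG02} when $p=1$ and by Hu--Ivaki \cite{HI24} when $1<p<k+1$, in both cases for even $\psi$. When $p>k+1$ they exist for every $\psi$, by a theorem of Guan--Ren--Wang \cite{GRW15}.

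Solutions of \eqref{eq:main} are sought in the following class, on which the equation is elliptic.

\begin{definition}
Put $\Gamma_k=\{\kappa\in\R^n:\sigma_1(\kappa)>0,\dots,\sigma_k(\kappa)>0\}$. A closed, connected $C^2$ hypersurface is \emph{admissible} if it is \emph{$k$-convex} ($\kappa\in\Gamma_k$ everywhere) and \emph{star-shaped} ($\inn{X}{\nu}>0$ everywhere). An \emph{eigenvalue} is a number $\lambda$ for which \eqref{eq:main} has an admissible solution.
\end{definition}

Our aim is a short proof of the next theorem.

\begin{theorem}\label{thm:main}
Let $1\le k\le n$ and $\psi\in C^\infty(\bS^n)$ with $\psi>0$. Then \eqref{eq:main} has exactly one eigenvalue $\lambda$, and $\lambda>0$. The admissible solution is unique up to dilation, and it is smooth and strictly convex.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item For $k<n$ and even $\psi$ this is the main theorem of Lee \cite[Theorem 1.2]{Lee23}. That evenness can be dropped was shown by Mei, Wang, and Weng \cite[Theorem 1.1]{MWW24}. Our contribution is the proof, not the statement.
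\item If $\psi$ is even and $\Sigma$ is a solution, then so is $-\Sigma$. It is therefore a dilate of $\Sigma$ with the same diameter, that is, $-\Sigma=\Sigma$.
\end{enumerate}
\end{remark}

Both earlier proofs solve \eqref{eq:Lp} for $p>k+1$ and then let $p\to k+1$. Lee takes the approximate solutions from \cite{GRW15} and estimates their volume, diameter, and principal radii uniformly in $p$. Evenness keeps the limit away from the origin. Mei, Wang, and Weng construct the approximate solutions by the continuity method, using two separate Bernstein-type computations. They differentiate the equation once to bound $|\D\log u|$, where $u$ is the support function. This step involves a case distinction, an ordering of the coefficients of the linearized operator, and the Newton--Maclaurin inequalities. They then differentiate the equation twice to bound the sum of the principal radii, $W=\Delta u+nu$. Their scheme follows Guan--Lin \cite{GL00} and Hu--Ma--Shen \cite{HMS04}, and it is also the one used for related eigenvalue problems in \cite{MWW25,XG26}.

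\medskip

We estimate instead the dilation invariant quantity
\[
M=\max_{\bS^n}\frac{W}{u}.
\]
Convexity alone gives $|\D\log u|\le\sqrt M$. At a point where $M$ is attained, the homogeneity of \eqref{eq:main} makes two terms of order $M$ cancel, and what is left is
\[
M\le C(1+\sqrt M).
\]
So $M$ is bounded, with no prior control of $u$ or $\D u$. The gradient bound, the bound for $\max u/\min u$, and two-sided curvature bounds are immediate consequences. We can then apply the continuity method to \eqref{eq:main} itself, with $\lambda$ among the unknowns. Equation \eqref{eq:Lp} with $p\neq k+1$ never appears. The only analytic input is the standard elliptic theory listed at the end of Section~\ref{sec:pre}, on which the earlier proofs also rest.

Several ingredients are borrowed. Combining the identity \eqref{eq:simons} with concavity is the usual way to bound $W$, as in \cite[Lemma 4.1]{Lee23} and \cite{HI24,MWW24}. What we change is the test function. The eigenvector observation in Lemma~\ref{lem:grad} occurs as a step in the gradient estimates of \cite{HI24,MWW24}. Absorbing a gradient term by interpolation is a familiar device; see \cite[Section 3]{GG02} and \cite[Section 3]{HI24}. For $1<p<k+1$, Hu and Ivaki also obtain the $C^0$ and $C^2$ bounds simultaneously, from evenness and a weighted gradient estimate. The continuity method with an unknown constant is standard in complex geometry; see for example \cite{TW10}. Uniqueness is proved by touching two solutions, as in \cite{Lee23}.

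\medskip

Section~\ref{sec:pre} fixes notation and states the standard facts that we use. The estimate for $M$ is in Section~\ref{sec:est}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:pf}.

\section{Preliminaries}\label{sec:pre}

Throughout, $\D$ and $\Delta$ are the connection and the Laplacian of the unit sphere. Tensors are written in orthonormal frames, and repeated indices are summed.

We need two classical facts on symmetric functions; see \cite{CNS85,Spr05}. For a symmetric matrix $A$, the expressions $\sigma_k(A)$ and $A\in\Gamma_k$ refer to its eigenvalues. First, the matrix $(\partial\sigma_k/\partial A_{ij})$ is positive definite on the open set $\Gamma_k$, and
\begin{align}\label{eq:garding}
A\in\Gamma_k,\ \ A'\ge A\quad\Longrightarrow\quad A'\in\Gamma_k,\ \ \sigma_k(A')\ge\sigma_k(A).
\end{align}
Second, on the cone of positive definite matrices the smooth function
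\[
F(A)=\left[\binom nk\frac{1}{\sigma_k(A^{-1})}\right]^{1/k}
=\left[\binom nk\frac{\sigma_n(A)}{\sigma_{n-k}(A)}\right]^{1/k}
\]
is concave, and $F^{ij}=\partial F/\partial A_{ij}$ is positive definite. As $F$ is homogeneous of degree one and $F(I)=1$, we have
\begin{align}\label{eq:F}
F^{ij}A_{ij}=F(A),\qquad F^{ij}\delta_{ij}=F(A)+F^{ij}(\delta_{ij}-A_{ij})\ge F(I)=1.
\end{align}

\medskip

Radial graphs will serve for uniqueness. The radial projection of a star-shaped hypersurface onto $\bS^n$ is a covering map, hence a diffeomorphism. So an admissible hypersurface has the form $X=e^{w(x)}x$ with $w\in C^2(\bS^n)$. With $\omega=\sqrt{1+|\D w|^2}$, one has $\nu=(x-\D w)/\omega$ and $\inn X\nu=e^w/\omega$, and the first and second fundamental forms are
\[
e^{2w}(I+\D w\otimes\D w)\qquad\text{and}\qquad \frac{e^w}{\omega}(I+\D w\otimes\D w-\D^2w).
\]
Thus the numbers $\inn X\nu\kappa_i$ are the eigenvalues of
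\[
S[w]=\omega^{-2}\big(I-\gamma\,(\D^2w)\,\gamma\big),\qquad \gamma=(I+\D w\otimes\D w)^{-1/2},
\]
and \eqref{eq:main} reads
\begin{align}\label{eq:radial}
G[w]:=\frac{\sigma_k(S[w])}{\psi\big((x-\D w)/\omega\big)}=\lambda.
\end{align}
The operator $G$ is a smooth function of $(x,\D w,\D^2w)$ and does not involve $w$ itself. Its derivative with respect to $\D^2w$ is negative definite wherever $S[w]\in\Gamma_k$.

\medskip

Support functions will serve for existence. For $u\in C^\infty(\bS^n)$ put
\[
h=h[u]=\D^2u+uI,\qquad W=\tr h=\Delta u+nu.
\]
If $u>0$ and $h>0$, then $X=\D u+ux$ parametrizes a smooth, closed, strictly convex hypersurface with $\nu=x$ and $\inn X\nu=u$, whose principal curvatures are the eigenvalues of $h^{-1}$; see \cite[Section 2.5]{Sch14}. This hypersurface is admissible. It solves \eqref{eq:main} with $\lambda=\binom nk e^{-kc}$, $c\in\R$, exactly when
\begin{align}\label{eq:u}
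F(h[u])=e^{\varphi+c}\,u\quad\text{on }\bS^n
\end{align}
for $\varphi=-\frac1k\log\psi$. We shall also use
\[
v=\log u,\qquad B[v]=\D^2v+\D v\otimes\D v+I=\frac{h[u]}{u}.
\]

The Ricci identity on $\bS^n$ is $(\D_l\D_i-\D_i\D_l)\xi_j=\delta_{lj}\xi_i-\delta_{ij}\xi_l$. With $\xi=\D u$, it shows that $\D_lh_{ij}$ is totally symmetric. Applied to both indices of $h$, it then gives
\[
\Delta h_{ij}=\D_l\D_ih_{lj}=\D_i\D_lh_{lj}+(n-1)h_{ij}+(h_{ij}-W\delta_{ij}).
\]
Since $\D_lh_{lj}=\D_jW$, this is the well-known identity
\begin{align}\label{eq:simons}
\Delta h=\D^2W+nh-WI.
\end{align}

\medskip

Finally we record what is needed from elliptic theory. Fix $\alpha\in(0,1)$. In (E1) and (E2), $L=a^{ij}\D_i\D_j+b^i\D_i$ has continuous coefficients and $(a^{ij})>0$.
\begin{itemize}
\item[(E1)] \emph{Strong maximum principle} \cite[Theorem 3.5]{GT}. If a $C^2$ solution of $L\eta=0$ on a connected open subset of $\bS^n$ attains its maximum, then it is constant.
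\item[(E2)] \emph{Fredholm alternative} \cite[Chapters 5 and 6]{GT}. If the coefficients are smooth on $\bS^n$, then $L:C^{2,\alpha}(\bS^n)\to C^{\alpha}(\bS^n)$ is a Fredholm operator of index zero.
\item[(E3)] \emph{Evans--Krylov and Schauder estimates} \cite[Theorem 17.14, Lemma 17.16, and Chapter 6]{GT}. Let $f\in C^\infty(\bS^n)$, and let $u\in C^{2,\alpha}(\bS^n)$ satisfy $h[u]>0$ and $F(h[u])=fu$. Then $u$ is smooth. If $\|u\|_{C^2}\le\Lambda$ and $h[u]\ge\Lambda^{-1}I$, so that this concave equation is uniformly elliptic, then for each $m\ge2$ the norm $\|u\|_{C^m}$ is bounded in terms of $n$, $k$, $m$, $\Lambda$, and $\|f\|_{C^m}$.
\end{itemize}

\section{A dilation invariant curvature estimate}\label{sec:est}

In this section $u=e^v$ is smooth with $h[u]>0$, and
\[
M=\max_{\bS^n}\frac Wu=\max_{\bS^n}\,\tr B[v].
\]
The first lemma involves no equation.

\begin{lemma}\label{lem:grad}
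We have $1+|\D v|^2\le M$ on $\bS^n$.
\end{lemma}

\begin{proof}
If $v$ is constant, then $M=n$. Otherwise, at a maximum point of $|\D v|^2$ we have $\D v\ne0$ and $(\D^2v)\D v=0$. There $1+|\D v|^2$ is an eigenvalue of the positive definite matrix $B[v]$, so it is at most the trace.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose that $u$ solves \eqref{eq:u} for some $c\in\R$ and some $\varphi\in C^\infty(\bS^n)$. Let $K$ be an upper bound for $\osc\varphi$, $|\D\varphi|$, and $|\Delta\varphi|$. Then
\begin{align}\label{eq:M}
|\varphi+c|\le K\qquad\text{and}\qquad \sqrt M\le e^K(n+2K).
\end{align}
Consequently, for a constant $C=C(n,k,K)$,
\begin{align}\label{eq:all}
|\D v|\le C\qquad\text{and}\qquad C^{-1}I\le B[v]\le CI.
\end{align}
\end{lemma}

\begin{proof}
By homogeneity, $\varphi+c=\log F(B[v])$. We have $B[v]\le I$ at a maximum of $v$ and $B[v]\ge I$ at a minimum. Hence $\varphi+c$ vanishes somewhere, and $|\varphi+c|\le\osc\varphi\le K$.

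Let $x_0$ be a point where $W=Mu$. The function $W-Mu$ has a maximum at $x_0$, so $\D^2W\le M\D^2u=M(h-uI)$ there. By \eqref{eq:simons},
\[
\Delta h\le(M+n)h-2MuI\quad\text{at }x_0.
\]
Write $F$ for the function $F(h)=e^{\varphi+c}u$ on $\bS^n$. Concavity gives $\Delta F\le F^{ij}\Delta h_{ij}$. Using \eqref{eq:F} and $u/F\ge e^{-K}$, we obtain at $x_0$
\begin{align}\label{eq:upper}
\frac{\Delta F}{F}\le M+n-2M\frac uF\le M+n-2e^{-K}M.
\end{align}
On the other hand, $\Delta u/u=M-n$ at $x_0$. The product rule and Lemma~\ref{lem:grad} give there
\begin{align}\label{eq:lower}
\frac{\Delta F}{F}=\frac{\Delta u}{u}+2\inn{\D\varphi}{\D v}+\Delta\varphi+|\D\varphi|^2
\ge M-n-2K\sqrt M-K.
\end{align}
When \eqref{eq:upper} and \eqref{eq:lower} are compared, the leading terms $M$ cancel:
\[
2e^{-K}M\le 2n+K+2K\sqrt M.
\]
Since $M\ge1$, the right-hand side is at most $2(n+2K)\sqrt M$. This proves \eqref{eq:M}.

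Now $|\D v|\le\sqrt M$ by Lemma~\ref{lem:grad}, and the eigenvalues $b_1\le\dots\le b_n$ of $B[v]$ lie in $(0,M]$. Keeping a single term of $\sigma_k$ in the equation, we find
\[
\frac{1}{b_1M^{k-1}}\le\frac1{b_1\cdots b_k}\le\sigma_k(B[v]^{-1})=\binom nk e^{-k(\varphi+c)}\le\binom nk e^{kK}.
\]
This bounds $b_1$ from below, and \eqref{eq:all} follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

\emph{Existence.} Let $\varphi=-\frac1k\log\psi$. Let $T$ be the set of $t\in[0,1]$ for which there is a pair $(v,c)\in C^\infty(\bS^n)\times\R$ with
\begin{align}\label{eq:t}
\log F(B[v])-c=t\varphi,\qquad B[v]>0,\qquad \int_{\bS^n}v=0.
\end{align}
The equation says that $u=e^v$ solves \eqref{eq:u} with $t\varphi$ in place of $\varphi$. The pair $(0,0)$ shows that $0\in T$.

To see that $T$ is open in $[0,1]$, we linearize the left-hand side of the equation at a solution. This gives the map
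\begin{align}\label{eq:lin}
(\eta,s)\mapsto L\eta-s,\qquad L\eta=\frac{F^{ij}(B[v])}{F(B[v])}\big(\D_i\D_j\eta+2\D_iv\,\D_j\eta\big).
\end{align}
By (E1), the kernel of $L$ consists of the constants. By (E2), its range has codimension one. The range does not contain the constant $1$, because $L\eta\le0$ at a maximum of $\eta$. Hence \eqref{eq:lin} is an isomorphism from $\{\eta\in C^{2,\alpha}(\bS^n):\int\eta=0\}\times\R$ onto $C^\alpha(\bS^n)$. The inverse function theorem provides $C^{2,\alpha}$ solutions of \eqref{eq:t} for all nearby $t$, and they are smooth by (E3).

To see that $T$ is closed, apply Lemma~\ref{lem:key} to $t\varphi$, with the same $K$ for all $t\in T$. It bounds $|c|$ and $|\D v|$, and hence also $|v|$, since $v$ vanishes somewhere. By \eqref{eq:all}, the function $u=e^v$ then satisfies $\|u\|_{C^2}\le\Lambda$ and $h[u]\ge\Lambda^{-1}I$, with $\Lambda$ independent of $t$. By (E3), the solutions are bounded in every $C^m$. If $t_j\in T$ and $t_j\to t$, a subsequence of the corresponding pairs therefore converges smoothly. The limit has $B[v]\ge C^{-1}I$, so it solves \eqref{eq:t}.

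It follows that $1\in T$. For $t=1$, the function $u=e^v$ is the support function of a smooth, strictly convex, admissible solution of \eqref{eq:main} with $\lambda=\binom nk e^{-kc}>0$.

\medskip

\emph{Uniqueness.} Consider two admissible solutions, written as in \eqref{eq:radial}: $G[w_0]=\lambda_0$ and $G[w_1]=\lambda_1$. Put $\eta=w_1-w_0$ and $w_s=w_0+s\eta$ for $0\le s\le1$. Let $x_0$ be any maximum point of $\eta$. There $\D w_s=\D w_0$ and $\D^2w_s\le\D^2w_0$, so $S[w_s]\ge S[w_0]$. By \eqref{eq:garding}, $S[w_s](x_0)\in\Gamma_k$ for all $s$, and $\lambda_1\ge\lambda_0$. By symmetry, $\lambda_1=\lambda_0$.

Since $\Gamma_k$ is open and $[0,1]$ is compact, there is a ball around $x_0$ on which $S[w_s]\in\Gamma_k$ for all $s$. On this ball,
\[
0=G[w_0]-G[w_1]=-\int_0^1\frac{d}{ds}G[w_s]\,ds=a^{ij}\D_i\D_j\eta+b^i\D_i\eta,
\]
where the coefficients are continuous and $(a^{ij})>0$. By (E1), $\eta$ is constant on the ball. The set of maximum points of $\eta$ is thus open as well as closed, so $\eta$ is constant on $\bS^n$. The two hypersurfaces therefore differ by a dilation. In particular, every admissible solution is a dilate of the smooth, strictly convex one constructed above. \qed

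\end{document}
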